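\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Eq}{\mathcal E_\beta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bernstein inequalities for quantum Gibbs states]{Bernstein inequalities for quantum Gibbs states\\ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

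\begin{abstract}
We prove a Bernstein inequality for extensive observables in the KMS states of quantum spin systems, in every dimension and at every positive temperature. It follows that macroscopic fluctuations are exponentially unlikely in the volume, except at a first order phase transition. This confirms a long-standing expectation, including Tasaki's thermodynamic bound for the microcanonical ensemble. The proof rests on a converse to the Golden--Thompson inequality. For finite range interactions with a unique equilibrium state we also compute the defect in that inequality to second order, which gives the sharp Gaussian constant in the tail.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Bernstein's inequality says that a sum of $n$ independent bounded random variables deviates from its mean by $tn$ with a probability exponentially small in $n$. Its analogue for interacting spins is basic to statistical mechanics, because it explains why one measurement of a macroscopic quantity returns the thermodynamic value. For classical lattice systems this analogue is part of a complete theory; see Lanford \cite{La} and F\"ollmer and Orey \cite{FO}. For general observables of quantum systems it has been available in dimension one and at high temperature. We will prove it without either restriction.

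The classical argument is short. If $H_\La$ is the energy in a box $\La$ and $K_\La$ is another extensive quantity, then under the Gibbs measure
\begin{equation}\label{classical}
\mathbb E\,e^{sK_\La}=\frac{\sum e^{-\beta H_\La+sK_\La}}{\sum e^{-\beta H_\La}}.
\end{equation}
The logarithm of the right-hand side is $|\La|$ times a difference of pressures. Chebyshev's inequality therefore gives exponential decay as soon as the pressure is differentiable at $s=0$.

Junge and Zeng \cite{JZ} carried the Laplace transform proof of the Bennett and Bernstein inequalities over to noncommutative probability. Like Ahlswede and Winter \cite{AW}, they combine Chebyshev's inequality with the Golden--Thompson inequality
\begin{equation}\label{GT}
\Tr e^{A+B}\le\Tr(e^Ae^B),
\end{equation}
which trades a Laplace transform for a quantity that one can compute. We follow this plan for Gibbs states. Here the two sides of \eqref{GT} exchange roles. With $A=-\beta H_\La$ and $B=sK_\La$, the Laplace transform is on the right and the pressure is on the left. We show that the two sides differ by a factor of at most $\exp(Cs^2|\La|)$, whatever the temperature. An error of second order in $s$ does not affect the derivative at $0$, so this is an adequate substitute for \eqref{classical}.

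Our setting is the standard one of \cite[Section 6.2]{BR}. Let $\A=\bigotimes_{x\in\mathbb Z^d}M_q$, with local algebras $\A_X$. An interaction $\Phi$ assigns a self-adjoint element $\Phi(X)\in\A_X$ to each finite nonempty set $X$. Fix $r>0$ and put
\[
\|\Phi\|_r=\sum_{m\ge1}e^{rm}\sup_x\sum_{X\ni x,\ |X|=m}\|\Phi(X)\|.
\]
This norm is finite for every invariant interaction of finite range, and also for absolutely summable pair interactions. Let $\Phi$ and $\Psi$ have finite norm. The first defines the state and the second the observable. For finite $\La$ and $\beta>0$ write
\[
H_\La=\sum_{X\subset\La}\Phi(X),\qquad
W_\La=\sum_{X\cap\La\ne\emptyset,\ X\not\subset\La}\Phi(X),\qquad
K_\La=\sum_{X\subset\La}\Psi(X),
\]
\[
\rho_\La=\frac{e^{-\beta H_\La}}{\Tr e^{-\beta H_\La}},\qquad
\psi_\La(s)=\frac1{|\La|}\log\frac{\Tr e^{-\beta H_\La+sK_\La}}{\Tr e^{-\beta H_\La}}.
\]
We identify states of $\A_\La$ with density matrices, and $\sigma_\La$ denotes the restriction of a state $\sigma$. A KMS state always means a $\beta$-KMS state for the dynamics generated by $\Phi$. In a given state $\om$, we write $\Prob(K\ge t)$ for $\om(1_{[t,\infty)}(K))$. The basic estimate is the following.

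\begin{theorem}\label{main}
Let $\om$ be a KMS state, $\La$ a finite set and $M=\|\Psi\|_r/r$. Then for $M|s|<1$,
\[
-2\beta\|W_\La\|\ \le\ \log\om(e^{sK_\La})-|\La|\psi_\La(s)\ \le\ 2\beta\|W_\La\|+\beta\|\Phi\|_r\,|\La|\,\frac{M^2s^2}{1-M^2s^2}.
\]
For $\om=\rho_\La$ the same holds without the terms $\|W_\La\|$.
\end{theorem}

No geometry of the lattice is used, so the theorem also covers periodic boundary conditions and arbitrary graphs. A bound on the susceptibility now gives Bernstein's inequality.

\begin{cor}\label{bern}
Suppose that $\psi_\La(s)\le k_0s+\chi s^2/2$ for $0\le s\le s_0$, where $\chi,s_0>0$. Put $v=\chi+2\beta\|\Phi\|_rM^2$ and $M'=\max\{M,1/s_0\}$. Then in every KMS state, for $t\ge0$,
\[
\Prob\bigl(K_\La\ge(k_0+t)|\La|\bigr)\le\exp\Bigl(2\beta\|W_\La\|-\frac{t^2|\La|}{2(v+M't)}\Bigr).
\]
\end{cor}

In the remaining statements $\Phi$ and $\Psi$ are translation invariant, $\La$ is a cube of side $L\to\infty$, and $N=|\La|$. Let $h=\sum_{X\ni0}\Phi(X)/|X|$ and $k=\sum_{X\ni0}\Psi(X)/|X|$. Let $\Eq$ be the set of equilibrium states, that is, of translation invariant KMS states, and put
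\[
k_-=\min_{\nu\in\Eq}\nu(k),\qquad k_+=\max_{\nu\in\Eq}\nu(k).
\]
Thus $k_-<k_+$ exactly when there is a first order transition at which $k$ jumps.

\begin{theorem}\label{conc}
In every KMS state, and also in the states $\rho_\La$,
\begin{align*}
\limsup_{L\to\infty}\frac1N\log\Prob(K_\La\ge tN)&<0\qquad\text{if }t>k_+,\\
\lim_{L\to\infty}\frac1N\log\Prob(K_\La\ge tN)&=0\qquad\text{if }t<k_+.
\end{align*}
The symmetric statements hold for the lower tail and $k_-$. In particular, $K_\La/N$ concentrates at a point with an error probability exponentially small in the volume if and only if $k_-=k_+$.
\end{theorem}

This is the behavior that Ogata and Rey-Bellet describe as expected at the beginning of \cite{OR}. Neto\v cn\'y and Redig \cite{NR} proved a large deviation principle for one-site observables at high temperature. Lenci and Rey-Bellet \cite{LR} obtained upper bounds for general observables at high temperature and in dimension one. Ogata \cite{Og} proved the full principle for spin chains, and pointed out that in higher dimensions even the upper bound was unknown at intermediate temperatures. Conserved quantities, and classical observables in asymptotically decoupled states, are treated in \cite{OR}. Later, Kuwahara and Saito \cite{KS} gave Gaussian concentration above a threshold temperature, and Anshu \cite{An} deduced stretched exponential bounds from a finite correlation length. Theorem \ref{conc} assumes no decay of correlations. It applies at low temperature and at critical points.

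Several of the earlier proofs rely on the operator inequalities $e^{-o(N)}\rho_\La\le\om_\La\le e^{o(N)}\rho_\La$, called the weak Gibbs property in \cite{JPT}. Pettinari \cite{Pe} and Wesle \cite{We} have recently shown that this property can fail. Our proof makes no such comparison.

The quadratic error in Theorem \ref{main} is really present, and we can find its coefficient. It is the density of the quantum variance of Fr\'erot and Roscilde \cite{FR}, the difference between the ordinary and the Duhamel second moments:
\[
\operatorname{QV}_\rho(B)=\Tr(\rho B^2)-\int_0^1\Tr(\rho^{\theta}B\rho^{1-\theta}B)\,d\theta .
\]

\begin{theorem}\label{sharp}
Suppose that $\Phi,\Psi$ have finite range and that $\Eq$ consists of one state. Let $\Gamma$ be any finite set containing $\La$. Then $\kappa=\lim_{L\to\infty}N^{-1}\operatorname{QV}_{\rho_\Gamma}(K_\La)$ exists, is finite and does not depend on the choice of $\Gamma$. Moreover,
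\[
\log\frac{\Tr(e^{-\beta H_\Gamma}e^{sK_\La})}{\Tr e^{-\beta H_\Gamma+sK_\La}}=\Bigl(\frac\kappa2+o(1)\Bigr)s^2N
\]
as $s\to0$ and $L\to\infty$, at any relative speed and uniformly in $\Gamma$.
\end{theorem}

At the level of Laplace transforms, the measured value of $K_\La$ thus behaves like the thermodynamic fluctuation plus an independent Gaussian of variance $\kappa N$. Write $\psi=\lim\psi_\La$.

\begin{cor}\label{gauss}
Assume in addition that $\psi(s)=k_0s+\chi s^2/2+o(s^2)$ and $\chi+\kappa>0$. Then in the states $\rho_\La$, and in every infinite volume limit of the states $\rho_\Gamma$,
\[
\log\Prob\bigl(K_\La\ge(k_0+t)N\bigr)=-(1+o(1))\frac{t^2N}{2(\chi+\kappa)}
\qquad\text{as } t\downarrow0,\ t^2L\to\infty .
\]
\end{cor}

These results locate the zeros of the rate and determine its quadratic part. We do not claim a full large deviation principle.

Finally we turn to isolated systems. Tasaki \cite{Ta} derives the typicality of thermal equilibrium from an exponential estimate in the microcanonical ensemble, which he calls the thermodynamic bound. He proves it for special classes of models and expects it to hold in every single phase. For the spin systems considered here this is true.

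\begin{cor}\label{micro}
Let $u$ be an interior point of the interval $\{\nu(h):\nu\text{ translation invariant}\}$, and suppose that the set $J=\{\nu(k):\nu\in\Eq,\ \nu(h)=u\}$ is not empty. Fix $\eta>0$ and let $\Pi_\La$ be the spectral projection of $H_\La/N$ for $(u-\eta,u]$. For $\eps>0$ let $P_\La$ be the spectral projection of $K_\La/N$ for $\{t:\operatorname{dist}(t,J)\ge\eps\}$. Then there is $c>0$ such that for large $L$,
\[
\frac{\Tr(\Pi_\La P_\La)}{\Tr\Pi_\La}\le e^{-cN}.
\]
\end{cor}

Theorem \ref{main} and Corollary \ref{bern} are proved in Section \ref{sec1}. Section \ref{sec2} contains the proof of Theorem \ref{conc}, a consequence for relative entropy, and an example showing that the exponential weight in $\|\Phi\|_r$ is needed. The sharp constant is found in Section \ref{sec3}, and Section \ref{sec4} treats the microcanonical ensemble.

\section{Bernstein inequality for KMS states}\label{sec1}

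We begin with the facts about relative entropy that will be used. For positive matrices let $S(\sigma\|\rho)=\Tr\sigma(\log\sigma-\log\rho)$. This function is jointly convex and homogeneous, and for a faithful state $\rho$ and self-adjoint $B$,
\begin{equation}\label{var}
\log\Tr e^{\log\rho+B}=\max_{\sigma\text{ state}}\bigl[\sigma(B)-S(\sigma\|\rho)\bigr].
\end{equation}
For states of $\A$, Araki's relative entropy $S(\sigma\|\om)$ is the increasing limit of $S(\sigma_\Gamma\|\om_\Gamma)$ over finite sets $\Gamma$; see \cite{Ar,OP}.

Let $\om$ be a KMS state. Its perturbation $\om^V$ by a self-adjoint $V\in\A$ is a positive functional with $S(\sigma\|\om^V)=S(\sigma\|\om)-\sigma(V)$ and $|\log\om^V(1)|\le\|V\|$; see \cite[Chapter 12]{OP}. The Gibbs condition \cite[Corollary 6.2.19]{BR} says that $\om^{\beta W_\La}$ is a multiple of $\rho_\La\otimes\tilde\om$, for some state $\tilde\om$ of $\A_{\La^c}$. Hence for every state $\sigma$,
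\begin{equation}\label{gibbs}
S(\sigma\|\om)-2\beta\|W_\La\|\le S(\sigma\|\rho_\La\otimes\tilde\om)\le S(\sigma\|\om)+2\beta\|W_\La\|.
\end{equation}
Taking $\sigma=\nu\otimes\tilde\om$, we recover an estimate of Hiai and Petz \cite{HP1}: for states $\nu$ of $\A_\La$,
\begin{equation}\label{HP}
S(\nu\|\om_\La)\le S(\nu\|\rho_\La)+2\beta\|W_\La\|.
\end{equation}

The next bound is standard; compare \cite[Theorem 6.2.4]{BR}. We write $\ad_Ka=[K,a]$.

\begin{lemma}\label{comm}
If $a\in\A_Y$, then $\|\ad_{K_\La}^na\|\le n!\,(2M)^ne^{r|Y|}\|a\|$.
\end{lemma}

\begin{proof}
Let $w_m=\sup_x\sum_{X\ni x,|X|=m}\|\Psi(X)\|$. In a nonzero iterated commutator of $a$ with $\Psi(X_1),\dots,\Psi(X_n)$, each $X_j$ meets $Y\cup X_1\cup\dots\cup X_{j-1}$. So the norm is at most
\[
2^n\|a\|\sum_{m_1,\dots,m_n}(|Y|+m_1+\dots+m_n)^n\,w_{m_1}\cdots w_{m_n}.
\]
Now use $y^n\le n!\,r^{-n}e^{ry}$.
\end{proof}

The main step is to estimate the entropy of an exponentially tilted state. We will conjugate the Hamiltonian by $e^{B/2}$, where $B$ is a small multiple of the observable. We never conjugate by $e^{\beta H}$, and this is why $\beta$ may be large.

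\begin{lemma}\label{tilt}
Let $B\in\A_\La$ be self-adjoint with $\om(e^B)=1$. Put $b=e^{B/2}$, $\sigma=\om(b\,\cdot\,b)$ and $U=H_\La+W_\La$. Then
\[
S(\sigma\|\om)\le\sigma(B)+\beta\,\sigma\bigl(U-\cosh(\tfrac12\ad_B)U\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Gamma\supset\La$ be finite and $\rho=\om_\Gamma$. This matrix is invertible, because KMS states of the simple algebra $\A$ are faithful. Put $\xi=b\rho^{1/2}$. Then $\sigma_\Gamma=\xi\xi^*$ has the same spectrum as $\sigma'=\xi^*\xi=\rho^{1/2}e^B\rho^{1/2}$. Let $\Delta_\rho$ be the operator $y\mapsto\rho y\rho^{-1}$ on $\A_\Gamma$, equipped with the Hilbert--Schmidt inner product. We get
\begin{equation}\label{split}
S(\sigma_\Gamma\|\rho)=S(\sigma'\|\rho)+\Tr\bigl((\xi^*\xi-\xi\xi^*)\log\rho\bigr)
=S(\sigma'\|\rho)-\langle\xi,\log\Delta_\rho\,\xi\rangle.
\end{equation}
Write $B=\sum_j\la_je_j$ with spectral projections $e_j$, and put $\rho_j=\rho^{1/2}e_j\rho^{1/2}$. Then $\rho=\sum\rho_j$ and $\sigma'=\sum e^{\la_j}\rho_j$. By joint convexity and homogeneity,
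\begin{equation}\label{first}
S(\sigma'\|\rho)\le\sum_jS(e^{\la_j}\rho_j\|\rho_j)=\sum_j\la_je^{\la_j}\om(e_j)=\sigma(B).
\end{equation}
This is also a case of the logarithmic trace inequality of Hiai and Petz \cite{HP2}.

For the last term in \eqref{split} we use Petz's resolvent argument for the monotonicity of relative entropy \cite{OP}. Let $\Omega$ and $\Delta$ be the cyclic vector and the modular operator in the GNS representation of $\om$. The map $V:a\rho^{1/2}\mapsto a\Omega$, $a\in\A_\Gamma$, is an isometry, and
\[
\|\Delta^{1/2}a\Omega\|^2=\om(aa^*)=\|\Delta_\rho^{1/2}(a\rho^{1/2})\|^2.
\]
For $t>0$ we have
\[
\langle V\xi,(\Delta+t)^{-1}V\xi\rangle=\sup_{y}\bigl[2\re\langle y,V\xi\rangle-\|\Delta^{1/2}y\|^2-t\|y\|^2\bigr],
\]
where $y$ runs over the domain of $\Delta^{1/2}$. Restricting $y$ to the range of $V$ shows that this is at least $\langle\xi,(\Delta_\rho+t)^{-1}\xi\rangle$. By the KMS condition, $V\xi=b\Omega$ lies in the domain of $\log\Delta$, and $\log\Delta\,b\Omega=-\beta[U,b]\Omega$. Since $-\log x=\int_0^\infty((x+t)^{-1}-(1+t)^{-1})\,dt$, we obtain
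\begin{equation}\label{second}
-\langle\xi,\log\Delta_\rho\,\xi\rangle\le-\langle b\Omega,\log\Delta\,b\Omega\rangle=\beta\,\om(bUb-b^2U).
\end{equation}
The state $\om$ is invariant under the dynamics, so $\om([U,b^2])=0$. Therefore
\[
\om(b^2U)=\tfrac12\om(b^2U+Ub^2)=\tfrac12\sigma(bUb^{-1}+b^{-1}Ub)=\sigma\bigl(\cosh(\tfrac12\ad_B)U\bigr).
\]
Insert \eqref{first} and \eqref{second} in \eqref{split}, and let $\Gamma$ increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Golden--Thompson inequality, \eqref{var} and \eqref{HP},
\[
\log\om(e^{sK_\La})\ge\log\Tr e^{\log\om_\La+sK_\La}\ge\log\Tr e^{\log\rho_\La+sK_\La}-2\beta\|W_\La\|.
\]
This is the lower bound. For the upper bound apply Lemma \ref{tilt} to $B=sK_\La-\log\om(e^{sK_\La})$. Since $\ad_B=s\ad_{K_\La}$, Lemma \ref{comm} gives
\[
\|U-\cosh(\tfrac12\ad_B)U\|\le\sum_{X\cap\La\ne\emptyset}e^{r|X|}\|\Phi(X)\|\sum_{n\ge1}(Ms)^{2n}
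\le\|\Phi\|_r|\La|\frac{M^2s^2}{1-M^2s^2}.
\]
Call the right-hand side $\mathcal R$. By monotonicity and \eqref{gibbs},
\[
S(\sigma_\La\|\rho_\La)\le S(\sigma\|\om)+2\beta\|W_\La\|\le s\sigma(K_\La)-\log\om(e^{sK_\La})+\beta\mathcal R+2\beta\|W_\La\|.
\]
On the other hand, $s\sigma(K_\La)-S(\sigma_\La\|\rho_\La)\le|\La|\psi_\La(s)$ by \eqref{var}. The upper bound follows.

For the last assertion, replace $\Phi(X)$ by $0$ whenever $X\not\subset\La$. The product of $\rho_\La$ with the trace of $\A_{\La^c}$ is a KMS state of the new interaction, and now $W_\La=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bern}]
For $0\le s<1/M'$, Theorem \ref{main} and Chebyshev's inequality show that
\[
\log\Prob\bigl(K_\La\ge(k_0+t)|\La|\bigr)\le2\beta\|W_\La\|+|\La|\Bigl(-st+\frac{vs^2}{2(1-M's)}\Bigr).
\]
Take $s=t/(v+M't)$.
\end{proof}

\section{Large deviation bounds}\label{sec2}

From now on the interactions are translation invariant. We use the following classical results; see \cite[Section 6.2]{BR} and \cite{Is}. We have $\|W_\La\|=o(N)$. The pressure $P(\beta\Phi)=\lim N^{-1}\log\Tr e^{-\beta H_\La}$ exists. It is the maximum of $\mathsf s(\nu)-\beta\nu(h)$ over invariant states, where $\mathsf s$ is the mean entropy. The maximizers form the weak$^*$ compact convex set $\Eq$, and they correspond to the tangent functionals of the pressure. In particular, the convex function $\psi(s)=P(\beta\Phi-s\Psi)-P(\beta\Phi)$ has the one-sided derivatives
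\begin{equation}\label{deriv}
\psi'(0\pm)=k_\pm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $t>k_+$. By Chebyshev's inequality, Theorem \ref{main} and \eqref{deriv},
\[
\limsup\frac1N\log\Prob(K_\La\ge tN)\le-st+\psi(s)+O(s^2)=-s(t-k_+)+o(s)
\]
as $s\downarrow0$. This is negative for small $s$.

Now let $t<k_+$, and let $s>0$ be small. Since $\psi(s)\ge sk_+$ and $\|K_\La\|\le\|\Psi\|_rN$, the lower bound in Theorem \ref{main} gives
\[
e^{sk_+N-o(N)}\le\om(e^{sK_\La})\le e^{stN}+e^{s\|\Psi\|_rN}\Prob(K_\La\ge tN).
\]
The term $e^{stN}$ is negligible against the left-hand side. Hence the lower limit of $N^{-1}\log\Prob(K_\La\ge tN)$ is at least $s(k_+-\|\Psi\|_r)$, and we let $s\downarrow0$. For the lower tail replace $\Psi$ by $-\Psi$.
\end{proof}

In the classical theory, the equilibrium states are exactly the invariant states with zero relative entropy density with respect to a Gibbs measure. Quantum versions of this statement have been derived from an identity between that density and the excess free energy; see \cite{HP1,Moy,JPT}. The identity is called regularity in \cite{JPT}, and it can fail \cite{We}. The characterization itself survives.

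\begin{prop}\label{relent}
Let $\om$ be a KMS state and $\nu$ a translation invariant state. Then $\nu\in\Eq$ if and only if $\liminf N^{-1}S(\nu_\La\|\om_\La)=0$.
\end{prop}

\begin{proof}
If $\nu\in\Eq$, then $N^{-1}S(\nu_\La\|\rho_\La)\to P(\beta\Phi)-\mathsf s(\nu)+\beta\nu(h)=0$, and \eqref{HP} applies. If $\nu\notin\Eq$, the Hahn--Banach theorem gives a local self-adjoint element whose expectation in $\nu$ exceeds its maximum over $\Eq$. Its translates form an interaction $\Psi$ with $\nu(k)>k_+$. By \eqref{var} and \eqref{GT},
\[
S(\nu_\La\|\om_\La)\ge s\nu(K_\La)-\log\om(e^{sK_\La}).
\]
By Theorem \ref{main}, the lower limit is at least $s\nu(k)-\psi(s)-O(s^2)$. This is positive for small $s>0$.
\end{proof}

For classical spins, Theorem \ref{conc} holds for all absolutely summable interactions. In the quantum case more decay is necessary.

\begin{exam}[The exponential weight in Theorem \ref{conc}]
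Let $q=2$, and let $\sigma^1_x,\sigma^3_x$ be Pauli matrices. Fix $0<a<1$ and put
\[
K_\La=\sum_{x\in\La}\sigma_x^3,\qquad
H_\La=-K_\La-\eps\sum_{\text{cubes }C\subset\La}e^{-|C|^a}\prod_{x\in C}\sigma^1_x .
\]
Then $\sum_{X\ni0}e^{|X|^{a'}}\|\Phi(X)\|<\infty$ for all $a'<a$. By convexity $k_-\ge-\psi(-\beta)/\beta$, and this tends to $\beta^{-1}\log\cosh\beta$ as $\eps\to0$. Fix $\eps>0$ so that $k_->0$. In the state $\rho_\La$ we then have
\[
\Prob(K_\La\ge0)\ge\rho_\La(K_\La)/N=\psi_\La'(0)\ge k_--o(1).
\]
In the basis of spin configurations $y\in\{\pm1\}^\La$, the matrix $1-H_\La/N$ has nonnegative entries. Hence so does $e^{-\theta H_\La}$ for $\theta\ge0$, and the term $C=\La$ gives $e^{-H_\La/N}(-y,y)\ge\eps e^{-N^a-1}/N$. Now write
\[
e^{-\beta H_\La}=e^{-H_\La/N}e^{-(\beta-2/N)H_\La}e^{-H_\La/N}.
\]
Since $\|H_\La\|=O(N)$, we get $\rho_\La(-y,-y)\ge e^{-o(N)}\rho_\La(y,y)$ uniformly in $y$. Thus $\Prob(K_\La\le0)\ge e^{-o(N)}$, although $0<k_-$. So the weight $e^{r|X|}$ cannot be replaced by a stretched exponential.
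\end{exam}

\section{Sharp converse Golden--Thompson inequality}\label{sec3}

In this section we prove Theorem \ref{sharp}. For the upper bound we spread the factor $e^{sK_\La}$ over imaginary time by a nonunitary change of variables. Such transformations were used by McBryan and Spencer \cite{MS} and by Koma and Tasaki \cite{KT} to bound correlations. The resulting estimate holds for complex parameters, and Liouville's theorem will then supply the lower bound. For a matrix $X$ we write $X=\re X+i\im X$ with self-adjoint parts.

\begin{lemma}\label{holder}
Let $X$ be a piecewise continuous matrix function on $[0,1]$, and let $Y'=XY$, $Y(0)=1$. Then
\[
\log|\Tr Y(1)|\le\int_0^1\log\Tr e^{\re X(\theta)}\,d\theta .
\]
\end{lemma}

\begin{proof}
As $m\to\infty$, the ordered product of the factors $e^{i\im X(j/m)/m}e^{\re X(j/m)/m}$, $1\le j\le m$, converges to $Y(1)$. The Schatten $m$-norm of the $j$th factor is $(\Tr e^{\re X(j/m)})^{1/m}$. Apply H\"older's inequality.
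\end{proof}

\begin{rem}
Let $A,B$ be self-adjoint matrices, and take $Y(\theta)=e^{(\theta-1/2)B}e^{\theta A}e^{B/2}$. Together with \eqref{GT}, the lemma gives
\[
\log\Tr e^{A+B}\le\log\Tr(e^Ae^B)\le\int_{-1/2}^{1/2}\log\Tr\exp\bigl(\cosh(\theta\ad_B)A+B\bigr)\,d\theta .
\]
At second order in $B$ this reduces to the known bounds $0\le\operatorname{QV}_\rho(B)\le\frac1{12}\rho([B,[B,A]])$ for $\rho=e^A/\Tr e^A$; see Harris \cite{Ha} and \cite{DLS}. To reach the constant $\kappa$ we need a better change of variables.
\end{rem}

Assume the hypotheses of Theorem \ref{sharp}. Fix a sequence of triples $(s,\La,\Gamma)$ with $0\ne s\to0$ and $L\to\infty$. All limits are taken along it, and we suppress the index. Put
\[
A=-\beta H_\Gamma,\qquad B=K_\La,\qquad\rho=\rho_\Gamma,\qquad\delta X=[X,A].
\]
Let $\Lc$ be the complex Lie algebra of sequences generated by $B,\delta B,\delta^2B,\dots$. It is stable under $\delta$ and under adjoints. We call a subset of $\Lc$ \emph{bounded} if it is a bounded subset of a finite-dimensional subspace. We need two properties of $\Lc$.

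First, an element of $\Lc$ is a sum of $O(N)$ terms of bounded norm and diameter, and each site meets a bounded number of them. After $j$ commutations such a term involves $O(j)$ sites. So if $Y$ lies in a bounded set, and each $X_j$ lies in that set or equals $A$, then
\begin{equation}\label{multi}
\|\ad_{X_n}\cdots\ad_{X_1}Y\|\le C^{n+1}n!\,N.
\end{equation}
Since $\ad_XA=\delta X\in\Lc$ for $X\in\Lc$, all commutator series below converge for small $s$. They may be cut after the second order, with an error $O(|s|^3N)$ in norm.

Second, a self-adjoint $X\in\Lc$ differs by $O(L^{d-1})$ from the Hamiltonian in $\La$ of an invariant finite range interaction. Let $\langle X\rangle$ be the mean of that interaction per site in the equilibrium state, and extend $\langle\cdot\rangle$ linearly. Since $H_\Gamma=H_\La+H_{\Gamma\setminus\La}+O(L^{d-1})$, the convex functions
\[
p(X)=\frac1N\log\frac{\Tr e^{A+X}}{\Tr e^A}
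\]
converge to a difference of pressures. The equilibrium state is unique, so on each finite-dimensional space the limit is differentiable at $0$ with derivative $\langle\cdot\rangle$. By convexity, the gradients of $p$ at any points tending to $0$ converge to this derivative \cite[Theorem 24.5]{Ro}. Hence, uniformly for self-adjoint $X$ in a bounded set,
\begin{equation}\label{press}
\rho(X)/N\to\langle X\rangle,\qquad p(sB+s^2X)=p(sB)+s^2\bigl(\langle X\rangle+o(1)\bigr).
\end{equation}

\begin{lemma}\label{measure}
There is a finite symmetric positive measure $\mu$ on $\mathbb R$, with an exponential moment, such that for all polynomials $f,g$,
\begin{equation}\label{form}
\bigl\langle[f(\delta)B,\delta g(\delta)B]\bigr\rangle=\int f(-\la)g(\la)\,d\mu(\la).
\end{equation}
Moreover, $N^{-1}\operatorname{QV}_\rho(B)$ converges to
\[
\kappa=\sum_{m\ne0}c_m,\qquad\text{where}\quad c_m=\int\frac{d\mu(\la)}{\la^2+4\pi^2m^2}.
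\]
\end{lemma}

\begin{proof}
Diagonalize $\rho$, with eigenvalues $p_i$. Then $\delta$ multiplies the $(i,j)$ entry by $\la_{ij}=\log(p_j/p_i)$. Let $\mu_N$ put mass $N^{-1}|B_{ij}|^2(p_j-p_i)\la_{ij}\ge0$ at $\la_{ij}$, for each pair $(i,j)$. This measure is symmetric. Since $\rho([X,Y])=\sum_{i,j}(p_j-p_i)X_{ji}Y_{ij}$, formula \eqref{form} holds with $N^{-1}\rho$ and $\mu_N$ in place of $\langle\cdot\rangle$ and $\mu$.

By \eqref{press} the moments of $\mu_N$ converge, and by \eqref{multi} the $n$th moment is at most $C^{n+1}n!$ after enlarging $C$. So $\mu_N$ converges weakly to a measure $\mu$ that has an exponential moment and is determined by \eqref{form}. Finally,
\[
\frac{\operatorname{QV}_\rho(B)}N=\frac1N\sum_{p_i\ne p_j}|B_{ij}|^2\Bigl(\frac{p_i+p_j}2-\frac{p_j-p_i}{\la_{ij}}\Bigr)
=\int\frac{\frac\la2\coth\frac\la2-1}{\la^2}\,d\mu_N(\la).
\]
The integrand is bounded and continuous, and it equals $\sum_{m\ne0}(\la^2+4\pi^2m^2)^{-1}$.
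\end{proof}

For $\zeta\in\mathbb C^n$ with $\zeta_0+\dots+\zeta_{n-1}=1$, define
\[
F(\zeta)=\Tr\bigl(e^{A/n}e^{s\zeta_{n-1}B}\cdots e^{A/n}e^{s\zeta_0B}\bigr),\qquad
\hat\zeta(m)=\sum_{j=0}^{n-1}\zeta_je^{-2\pi imj/n}.
\]

\begin{prop}\label{upper}
For fixed $n$, and uniformly for bounded $\zeta$,
\[
\frac1{s^2N}\log\frac{|F(\zeta)|}{\Tr e^{A+sB}}\le\frac12\re\sum_{m\ne0}c_m\hat\zeta(m)\hat\zeta(-m)+o(1).
\]
\end{prop}

\begin{proof}
Let $\phi$ be the $1$-periodic function of mean zero that jumps by $-\zeta_j$ at $\theta_j=j/n$ and has slope $1$ elsewhere. Its Fourier coefficients are $\hat\phi(m)=-\hat\zeta(m)/(2\pi im)$ for $m\ne0$. Fix $m_0$ and polynomials $f_m$, to be chosen at the end, and put
\[
E(\theta)=-\sum_{0<|m|\le m_0}\hat\phi(m)e^{2\pi im\theta}f_m(\delta)B,\qquad
D=\delta E,\qquad R=\phi B+\delta E+E'.
\]
These functions have mean zero on $[0,1]$, and their values lie in a bounded subset of $\Lc$.

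Let $G=e^{sD}e^{s\phi B}$ and, away from the jumps, let $X=GAG^{-1}+G'G^{-1}$. The propagator of $Y'=XY$ from $\theta_j$ to $\theta_{j+1}$ is $G(\theta_{j+1}-)e^{A/n}G(\theta_j+)^{-1}$. Also $G(\theta_j+)^{-1}G(\theta_j-)=e^{s\zeta_jB}$. Since $G$ is periodic, it follows that $\Tr Y(1)=F(\zeta)$.

Up to $O(|s|^3N)$ we have
\begin{align*}
GAG^{-1}&=A+s(\delta D+\phi\,\delta B)+s^2\bigl(\tfrac12[D,\delta D]+\phi[D,\delta B]+\tfrac12\phi^2[B,\delta B]\bigr),\\
G'G^{-1}&=s(D'+B)+s^2\bigl(\tfrac12[D,D']+[D,B]\bigr).
\end{align*}
Because $\delta D+D'+\phi\,\delta B=\delta R$, this gives $X=A+sB+s\,\delta R+s^2T+O(|s|^3N)$, where
\[
T=\tfrac12[D,\delta R]+\tfrac12[\phi B+D,\phi\,\delta B]+[D,B].
\]
Put $Q=\im R$. Then $\re(\delta R)=i\,\delta Q$, and a unitary conjugation removes this term:
\[
e^{-isQ}(\re X)e^{isQ}=A+sB+s^2\bigl(\re T+\tfrac12[Q,\delta Q]-i[Q,B]\bigr)+O(|s|^3N).
\]
The function $\log\Tr\exp$ is unitarily invariant and $1$-Lipschitz in the operator norm. We apply Lemma \ref{holder} and \eqref{press}. The terms $[D,B]$ and $[Q,B]$ disappear on integration, because $D$ and $Q$ have mean zero. So the left-hand side in the proposition is at most
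\begin{equation}\label{action}
\frac12\re\int_0^1\bigl\langle[\phi B+D,\phi\,\delta B]+[D,\delta R]+[Q,\delta Q]\bigr\rangle\,d\theta+o(1).
\end{equation}

Write $D=g_D(\theta,\delta)B$ and $R=g_R(\theta,\delta)B$, with $g_D,g_R$ polynomial in the second variable. Then $Q$ corresponds in the same way to $(g_R(\theta,\la)-\overline{g_R(\theta,-\la)})/2i$. By \eqref{form} and the symmetry of $\mu$, the expression \eqref{action} is at most
\[
\frac12\re\iint(\phi+g_D)\phi\,d\mu\,d\theta+\frac12\|g_D\|\,\|g_R\|+\frac12\|g_R\|^2+o(1),
\]
with norms in $L_2(d\theta\otimes\mu)$.

Since $\mu$ has an exponential moment, polynomials are dense in $L_2((1+\la^2)\mu)$. Let $f_m$ tend to $(\la+2\pi im)^{-1}$ in that space, and then let $m_0\to\infty$. Uniformly for bounded $\zeta$, we obtain in $L_2(d\theta\otimes\mu)$
\[
g_R\to0,\qquad\phi+g_D\to\sum_{m\ne0}\hat\phi(m)\frac{2\pi im}{\la+2\pi im}e^{2\pi im\theta}.
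\]
By symmetry, $\int2\pi im(\la+2\pi im)^{-1}d\mu=4\pi^2m^2c_m$. Hence the double integral tends to
\[
\sum_{m\ne0}4\pi^2m^2c_m\hat\phi(m)\hat\phi(-m)=\sum_{m\ne0}c_m\hat\zeta(m)\hat\zeta(-m).\qedhere
\]
\end{proof}

We shall use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Suppose that a sequence of subharmonic functions on $\mathbb C$ is locally uniformly bounded above, and bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function, which dominates the upper limit of the subsequence at every point.

\begin{proof}[Proof of Theorem \ref{sharp}]
The assertion about $\kappa$ is in Lemma \ref{measure}. Put
\[
Z_n=\Tr\bigl((e^{A/n}e^{sB/n})^n\bigr),\qquad z_n=\frac1{s^2N}\log\frac{Z_n}{\Tr e^{A+sB}},\qquad\kappa_n=\sum_{m\ne0}c_{nm}.
\]
We must show that $z_1\to\kappa/2$. Proposition \ref{upper} with $n=1$ gives $\limsup z_1\le\kappa/2$.

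For the lower bound we interpolate between $Z_{2n}$ and $Z_n$. Fix $n$ and consider the entire function
\[
f(w)=\Tr\Bigl(\bigl(e^{A/2n}e^{s(1-w)B/2n}e^{A/2n}e^{s(1+w)B/2n}\bigr)^n\Bigr).
\]
Then $f(0)=Z_{2n}$ and $f(\pm1)=Z_n$. For $w=x+iy$ put $V=e^{s(1-x)B/4n}e^{A/2n}e^{s(1+x)B/4n}$ and $U=e^{isyB/2n}$. We have $f(w)=\Tr((V^*U^*VU)^n)$, so H\"older's inequality gives
\begin{equation}\label{ridge}
|f(x+iy)|\le\|V\|_{2n}^{2n}=f(x).
\end{equation}
By the three lines theorem, $\log f$ is convex on $\mathbb R$. In particular $Z_{2n}\le Z_n$ for every $n$. With the Lie--Trotter formula this gives $z_n\ge0$, the usual iterated form of \eqref{GT}.

The function $f(w)$ equals $F(\zeta)$ for the $2n$ weights $\zeta_j=(1+(-1)^jw)/2n$. Here $\hat\zeta(m)=1$ if $m\equiv0$ and $\hat\zeta(m)=w$ if $m\equiv n$ modulo $2n$, and otherwise $\hat\zeta(m)=0$. Put
\[
v(w)=\frac1{s^2N}\log\frac{|f(w)|}{\Tr e^{A+sB}},\qquad\gamma=\frac{\kappa_n-\kappa_{2n}}2 .
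\]
Proposition \ref{upper} says that, locally uniformly on $\mathbb C$,
\[
v(w)-\gamma\re(w^2)\le\kappa_{2n}/2+o(1).
\]
The left-hand side is subharmonic, and its value at $0$ is $z_{2n}\ge0$. We claim that
\begin{equation}\label{step}
\liminf(z_n-z_{2n})=\liminf\bigl(v(1)-v(0)\bigr)\ge\gamma .
\end{equation}

Pass to a subsequence that realizes this lower limit, and then to one given by the compactness theorem. The limit function is subharmonic and bounded above on the whole plane. By Liouville's theorem it is a constant $c$. Thus $\limsup v(0)\le c$, and $v(x+iy)\to c+\gamma(x^2-y^2)$ almost everywhere. By \eqref{ridge} and Fubini's theorem, letting $y\to0$,
\[
\liminf v(x)\ge c+\gamma x^2\qquad\text{for almost every real }x.
\]
On the real line the functions $v$ are convex, nonnegative at $0$ and uniformly bounded above on $[-3,3]$. So they are uniformly Lipschitz on $[-2,2]$, and the last inequality also holds at $x=1$. This proves \eqref{step}.

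Add \eqref{step} for $n=1,2,4,\dots,2^{j-1}$ and use $z_{2^j}\ge0$. We get $\liminf z_1\ge(\kappa-\kappa_{2^j})/2$. Since $\kappa_{2^j}\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
For finite range interactions, cutting a large cube into copies of $\La$ shows that $p(sB)=\psi(s)+O(1/L)$, uniformly in $\Gamma$ and $|s|\le1$. Apply Theorem \ref{sharp} with $s=at$, where $a\in\mathbb R$ is fixed. Since $t^2L\to\infty$,
\[
\frac1{t^2N}\log\rho_\Gamma\bigl(e^{at(K_\La-k_0N)}\bigr)\to\frac{(\chi+\kappa)a^2}2
\]
uniformly in $\Gamma$. The same therefore holds for limits of the states $\rho_\Gamma$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the variables $(K_\La/N-k_0)/t$ satisfy a large deviation principle with speed $t^2N$ and rate function $x^2/(2(\chi+\kappa))$. Apply it to $[1,\infty)$.
\end{proof}

\begin{rem}
By Lemma \ref{measure}, $\kappa=0$ only if $\mu=0$, that is, only if $[K_\La,[H_\La,K_\La]]$ has zero mean per site. In all other cases the classical formula \eqref{classical} predicts the wrong variance in Corollary \ref{gauss}.
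\end{rem}

\section{Illustration in isolated quantum systems}\label{sec4}

We now pass to the microcanonical ensemble. Under the trace, the distribution of $H_\La/N$ satisfies a large deviation principle; see \cite[Section 4.2]{OR}. Its lower bound states that for open intervals $I$,
\begin{equation}\label{count}
\liminf\frac1N\log\Tr1_I(H_\La/N)\ge\sup_I\vartheta,\qquad
\vartheta(u)=\inf_{\beta'\in\mathbb R}\bigl[P(\beta'\Phi)+\beta'u\bigr].
\end{equation}
To include systems with a latent heat, we let the temperature vary together with the parameter $s$.

\begin{proof}[Proof of Corollary \ref{micro}]
By the variational principle, the concave function $\vartheta$ is finite at $\nu(h)$ for every invariant state $\nu$. It is therefore continuous at $u$. Since some state in $\Eq$ has energy $u$, the variational principle also gives $\vartheta(u)=P(\beta\Phi)+\beta u$. Thus \eqref{count} yields
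\[
\log\Tr\Pi_\La\ge N\bigl(P(\beta\Phi)+\beta u\bigr)-o(N).
\]

The set $J$ is a compact interval. Let $t=\max J+\eps$. The compact convex set $\{(\nu(h),\nu(k)):\nu\in\Eq\}$ meets the line $\{u\}\times\mathbb R$ but not the ray $\{u\}\times[t,\infty)$. A line strictly separating the set from the ray cannot be vertical. So there is $a\in\mathbb R$ with
\[
t':=\max_{\nu\in\Eq}\bigl[\nu(k)-a(\nu(h)-u)\bigr]<t.
\]
Let $s>0$ be small and $\beta'=\beta+as>0$. Then $\Pi_\La\le e^{-\beta'(H_\La-uN)}$. Theorem \ref{main} at inverse temperature $\beta'$ gives
\[
\limsup\frac1N\log\frac{\Tr(\Pi_\La e^{sK_\La})}{\Tr\Pi_\La}
\le P\bigl(\beta\Phi-s(\Psi-a\Phi)\bigr)-P(\beta\Phi)+asu+O(s^2).
\]
By \eqref{deriv} for the interaction $\Psi-a\Phi$, the right-hand side is $st'+o(s)$. Since $t'<t$, Chebyshev's inequality with a small $s$ shows that the microcanonical probability of $K_\La\ge tN$ decays exponentially in $N$. The lower tail is handled with $-\Psi$.
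\end{proof}

\begin{rem}
In a single phase $J$ is a point, and Corollary \ref{micro} is the thermodynamic bound of \cite{Ta}. That hypothesis can therefore be dropped from the typicality and thermalization theorems of \cite{Ta}, for such phases of our spin systems.

As Mori \cite{Mor} observed, a bound of this kind also gives weak eigenstate thermalization with an exponential rate. Take any orthonormal basis of energy eigenvectors $\xi$ in the range of $\Pi_\La$. The average of $\langle\xi,P_\La\xi\rangle$ over the basis is at most $e^{-cN}$. By Markov's inequality, all but a fraction $e^{-cN/2}$ of these eigenvectors satisfy $\langle\xi,P_\La\xi\rangle\le e^{-cN/2}$. This now holds in every dimension and at every positive temperature.
\end{rem}

\end{document}
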